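\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\title{\Large Subtree Isomorphism by Pigeonhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Subtree Isomorphism} one must decide whether a tree $H$ can be embedded in a tree $G$. Abboud, Backurs, Hansen, Vassilevska Williams and Zamir reduced Orthogonal Vectors to this problem. They concluded that, under the Strong Exponential Time Hypothesis (SETH), it has no truly subquadratic algorithm even on rooted trees of degree $d$ and height $2\log_d n+O(\log\log n)$, for any $d\ge 2$.

We give a simpler proof, made of two observations:
\begin{itemize}
\item To encode a vector, cut it in two and hang the second half one level lower than the first. No encoding of indices is needed.
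\item The pigeonhole step that handles unbounded degree can be repeated, and this handles constant degree. No second construction is needed.
\end{itemize}
The same argument gives smaller height for every $d\ge3$, with a leading term of $(1+O(1/\log d))\log_d n$. The reduction is unconditional and does not rely on the recently announced refutation of SETH.
\end{abstract}

\section{Introduction}

Given two trees $H$ and $G$, the \emph{Subtree Isomorphism} problem asks for a copy of $H$ inside $G$. We consider rooted, unordered trees in which every node has at most $d$ children, and we call $d$ the degree. For constant $d$, the classical algorithm of Edmonds and Matula (see~\cite{Matula}) takes $O(n^2)$ time on trees with $n$ nodes. This note gives a short proof of the matching conditional lower bound.

\paragraph{Previous results.}
The lower bound is the main theorem of Abboud, Backurs, Hansen, Vassilevska Williams and Zamir~\cite{ABHVZ}: for every $d\ge2$, SETH rules out $O(n^{2-\eps})$ time on trees of degree $d$ and height $2\log_d n+O(\log\log n)$. They also gave a randomized, truly subquadratic algorithm for height $(1+\eps_d)\log_d n$, where $\eps_d>0$ depends on $d$. So the constant in the height bound matters.

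They start from Orthogonal Vectors (OV) on $N$ vectors of dimension $D$. A warm-up reduction uses the pigeonhole principle at a root of degree $2N-1$ and produces trees of height $\Theta(D)$. Two further constructions then repair the height and the degree. In the first, the coordinates of a vector sit at the leaves of a complete binary tree, and each is pinned in place by two ``index gadgets'' that spell its index and the complement of its index. In the second, the vectors are combined by two tiers of complete $d$-ary trees, with padding paths and a distinguished leaf.

\paragraph{Main results.}
We prove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Fix $d\ge2$ and let $m=\lfloor (d+1)^2/4\rfloor$. Under SETH, and already under the OV conjecture, there is no $\eps>0$ for which Subtree Isomorphism can be solved in $O(n^{2-\eps})$ time on rooted, unordered trees with at most $n$ nodes, degree at most $d$, and height at most $2\log_m n+O(\log\log n)$.
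\end{theorem}

Since $m\ge d$, this contains Theorem~1 of~\cite{ABHVZ}. For $d=2$ the two height bounds agree. For $d=3$ the leading term falls from $2\log_3 n$ to less than $1.585\log_3 n$. In general it is $(1+O(1/\log d))\log_d n$, which approaches the least possible height of an $n$-node tree of degree $d$. We have not seen this improvement elsewhere.

In October 2026, SETH was announced to be false~\cite{OpenAI}, which would make any statement ``under SETH'' vacuously true. We make no use of this. As in~\cite{ABHVZ}, the substance of the theorem is an unconditional reduction from OV, and the OV conjecture remains open (see~\cite{Chukhin}).

\paragraph{Techniques and other results.}
Write $[X_1,\dots,X_r]$ for a root with subtrees $X_1,\dots,X_r$. The reduction uses two rules.

The first rule encodes a vector with halves $x'$ and $x''$ as $[T(x'),[T(x'')]]$. The second branch is taller than the first, so an embedding cannot exchange them. This one extra node per split replaces the index gadgets.

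The second rule compares $[X_1,\dots,X_p]$ with $[Y_1,\dots,Y_q,U,\dots,U]$, where the $p-1$ copies of $U$ can each hold any $X_i$. The first tree fits in the second exactly when some $X_i$ fits in some $Y_j$. This is the pigeonhole argument from the warm-up of~\cite{ABHVZ}, where $p=q=N$. Our observation is that it can be applied to small groups and repeated. The correctness proof then looks at one node and its children at a time, and never has to consider how an embedding permutes the leaves of a large tree.

The two-tier construction of~\cite{ABHVZ} is essentially what one gets by using the rule first with $(p,q)=(1,d)$ and then with $(p,q)=(d,1)$, each $\log_d N$ times. Taking $p$ and $q$ nearly equal costs nothing in the proof and gives the smaller height. Unrooted trees and trees of height $O(\log\log n)$ are covered in Section~\ref{sec:variants}.

\paragraph{Other related work.}
Chen, Goldwasser, Lyu, Rothblum and Rubinstein~\cite{CGLRR} reduced satisfiability of branching programs to Subtree Isomorphism on binary trees. Gibney, Hoppenworth and Thankachan~\cite{GHT} gave a simple reduction from Formula-SAT, also to binary trees. It builds two trees of equal height gate by gate, with gadgets for inputs, AND gates and OR gates, and then combines the results in a final step. Encoding a conjunction recursively, by a gadget that keeps two subproblems from being exchanged, is an idea found in that work, and our first rule is a pared-down gadget of this kind. Their ``universal subtrees'', like the all-zero gadgets of~\cite{ABHVZ}, play the role of our $U$. These two papers aim at weaker hypotheses rather than at the height bound for degree $d$.

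\section{SETH Lower Bounds}

An instance of OV consists of two lists $A,B$ of $N\ge2$ vectors in $\{0,1\}^D$. It asks whether some $a\in A$ and $b\in B$ are orthogonal. Equivalently, it asks whether $a\le\bar b$ coordinatewise for some such pair, where $\bar b$ is $b$ with every bit flipped.

The \emph{OV conjecture} says that for every $\eps>0$ there is a $c$ such that OV with $D\le c\log N$ cannot be solved in $O(N^{2-\eps})$ time. \emph{SETH}~\cite{IP} says that for every $\eps>0$ there is a $k$ such that $k$-SAT on $v$ variables cannot be solved in $O(2^{(1-\eps)v})$ time. We use one outside result, the same one as~\cite{ABHVZ}: SETH implies the OV conjecture, by Williams's reduction~\cite{Williams} and the sparsification lemma~\cite{IPZ}. This implication, and everything below, also holds for randomized algorithms.

Let $\bullet$ be the one-node tree and $|X|$ the number of nodes of $X$. Write $X\preceq Y$ if there is an injection from the nodes of $X$ to those of $Y$ that sends root to root and preserves the parent relation. Subtree Isomorphism asks whether $H\preceq G$. By definition,
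\begin{equation}\label{eq:match}
[X_1,\dots,X_r]\preceq[Y_1,\dots,Y_s]
\iff
\text{there is an injection $\pi$ with $X_i\preceq Y_{\pi(i)}$ for all $i$.}
\end{equation}
Inside brackets, $U^{r}$ stands for $r$ copies of $U$.

\subsection{Hardness for Subtree Isomorphism}

\paragraph{The Pigeonhole Step.}
We begin by isolating the argument behind the warm-up of~\cite{ABHVZ}.

\begin{lemma}\label{lem:or}
Suppose that $X_1,\dots,X_p\preceq U$. Then $[X_1,\dots,X_p]\preceq[Y_1,\dots,Y_q,U^{p-1}]$ if and only if $X_i\preceq Y_j$ for some $i$ and $j$.
\end{lemma}

\begin{proof}
Use \eqref{eq:match}. There are only $p-1$ copies of $U$, so any injection sends some $X_i$ to some $Y_j$. Conversely, if $X_i\preceq Y_j$, send $X_i$ to $Y_j$ and the other $p-1$ trees to the copies of $U$.
\end{proof}

\paragraph{Vector Gadgets.}
For a bit string whose length is a power of two, define a binary tree by
\[
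T(0)=[\bullet],\qquad T(1)=[\bullet,\bullet],\qquad
T(x'x'')=\bigl[\,T(x'),\,[T(x'')]\,\bigr]\quad\text{for halves $x',x''$ of equal length.}
\]
Each doubling of the length adds two levels and two nodes. So if $x$ has length $2^\ell$, then $T(x)$ has height exactly $2\ell+1$ and at most $5\cdot2^\ell-2$ nodes.

\begin{lemma}\label{lem:and}
For $x,y\in\{0,1\}^{2^\ell}$, we have $T(x)\preceq T(y)$ if and only if $x\le y$.
\end{lemma}

\begin{proof}
This is clear for $\ell=0$. For $\ell>0$, cut the strings into halves, $x=x'x''$ and $y=y'y''$. The branch $[T(x'')]$ is taller than $T(y')$, so in \eqref{eq:match} it can only go to $[T(y'')]$. Hence $T(x)\preceq T(y)$ if and only if $T(x')\preceq T(y')$ and $T(x'')\preceq T(y'')$. By induction, this means $x'\le y'$ and $x''\le y''$.
\end{proof}

\paragraph{Constant Degree Trees.}
It remains to repeat Lemma~\ref{lem:or} until a single pair of trees is left.

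\begin{theorem}\label{thm:red}
Fix $d\ge2$ and let $m=\lfloor (d+1)^2/4\rfloor$. Given an OV instance $A,B$, one can construct in $O(ND\log N)$ time two rooted trees $H,G$ such that:
\begin{enumerate}
\item $H\preceq G$ if and only if some $a\in A$ and $b\in B$ are orthogonal.
\item Both trees have degree at most $d$ and height at most $2\log_m N+2\log_2 D+5$.
\item Both trees have $O(ND\log N)$ nodes.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p=\lfloor (d+1)/2\rfloor$ and $q=\lceil (d+1)/2\rceil$, so that $p+q-1=d$ and $pq=m$. By repeating vectors and appending zero coordinates, round $N$ up to a power $m^k$ and $D$ up to a power $2^\ell$.

We keep a list of \emph{patterns}, a list of \emph{hosts} and a tree $U$, subject to the following invariant.
\begin{quote}
Every pattern $X$ satisfies $X\preceq U$. There is an orthogonal pair if and only if $X\preceq Y$ for some pattern $X$ and some host $Y$.
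\end{quote}
Initially the patterns are $T(a)$ for $a\in A$, the hosts are $T(\bar b)$ for $b\in B$, and $U=T(1\cdots1)$. The invariant holds by Lemma~\ref{lem:and}.

A \emph{$(p,q)$-round} cuts the patterns into groups of $p$ and the hosts into groups of $q$. It then makes the simultaneous replacements
\[
X_1,\dots,X_p\;\mapsto\;[X_1,\dots,X_p],\qquad
Y_1,\dots,Y_q\;\mapsto\;[Y_1,\dots,Y_q,U^{p-1}],\qquad
U\;\mapsto\;[U^{p}].
\]
The first part of the invariant is preserved by \eqref{eq:match}. The second is preserved by Lemma~\ref{lem:or}, applied to each pair of groups. The same holds with $p$ and $q$ exchanged.

Perform a $(p,q)$-round followed by a $(q,p)$-round, $k$ times. Each such pair of rounds divides the length of both lists by $m$, so we end with one pattern $H$ and one host $G$. The invariant gives property~1. Every new root has at most $p+q-1=d$ children, and both trees have height $2k+2\ell+1$. This gives property~2.

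For the size, let $P$ be the current number of patterns. The product $P\cdot|U|$ starts below $5ND$, and each round increases it by the new value of $P$. As $P$ at least halves every two rounds, the product stays $O(ND)$. In particular $|H|\le|U|=O(ND)$. Since $p\le q$, there are never more hosts than patterns, and a round gives each new host at most as many new nodes as the new $U$ has. So each of the $2k$ rounds adds $O(ND)$ nodes to the hosts and takes $O(ND)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose there is an $O(n^{2-\eps})$ time algorithm, where we may assume $\eps\le1$. Fix any $c$, and take an OV instance with $D\le c\log N$. For large $N$ we have $D\le(\log_2N)^2$. Theorem~\ref{thm:red} gives two trees of degree at most $d$, the larger of which has $n$ nodes with $N\le n=O(N\log^3N)$. Their height is at most $2\log_m n+4\log_2\log_2 n+5$. The algorithm therefore solves the instance in $O(N^{2-\eps/2})$ time. Since $c$ was arbitrary, the OV conjecture fails, and so does SETH.
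\end{proof}

\subsection{Hardness for Other Variants}\label{sec:variants}

\paragraph{Unbounded Degree.}
Start from the same initial lists and perform a single $(N,N)$-round. The resulting trees have $O(ND)$ nodes and height $2\ell+2$. This recovers the lower bound of~\cite{ABHVZ} for trees of height $O(\log\log n)$.

\paragraph{Unrooted Trees.}
The trees $H$ and $G$ of Theorem~\ref{thm:red} have the same height $h$. The last round joins $q\ge2$ patterns of height $h-1$, so the root of $H$ is the midpoint of a path with $2h$ edges. In $G$, every path with $2h$ edges has the root as its midpoint. Hence every embedding of $H$ as a subgraph of $G$ sends root to root, and so witnesses $H\preceq G$. The lower bound thus also holds when the root of $H$ may be mapped anywhere, and for unrooted trees in which each node has at most $d+1$ neighbours.

\end{document}
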